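# Counting statistics of fermions exchanged between two finite reservoirs with slow or absent relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of fermions flowing between two finite lattice reservoirs through a short coherent region, without assuming that the atoms relax before they return to it. For large reservoirs we prove a Levitov-type formula in which the transmission at each energy is replaced by the spectrum of an explicit operator that sums all round trips. For reservoirs rethermalized periodically at fixed particle number, we derive the mean, the variance and large-deviation probabilities throughout the equilibration, for any transmission and any nonzero temperature. The Landauer description with damped fluctuations emerges as the limit of frequent relaxation. Without relaxation, interference generically prevents equilibration. We find the time-averaged transfer in closed form and show that one additional lattice site can change it by an extensive amount.

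## I. Introduction

Two-terminal experiments with ultracold fermions measure transport by counting the atoms in two reservoirs joined by a channel [1]. The reservoirs are finite, which has two consequences. The transferred atoms change the bias that drives them. Moreover, unless relaxation is fast, they come back to the channel with their phase intact. The Levitov formula for the counting statistics of infinite leads [2,3] contains neither effect.

Bruderer and Belzig [4] analyzed the first effect in an optical lattice. They assumed rapidly relaxing reservoirs, used the Landauer formula with time-dependent chemical potentials, and showed that this feedback damps the fluctuations. They combined noise and damping for nearly perfect transmission at low temperature. Under the same separation of time scales, the stochastic path integral of Pilgram *et al.* [5] gives higher cumulants, and master equations describe weakly coupled finite reservoirs [6].

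Coherent returns have been treated in special geometries. Eisler and Peschel [7] solved two equal chains joined by a conformal defect, whose transmission is independent of energy. Takács *et al.* [8] found interference in the density profile produced by two such defects. Building on Ref. [9], Naik *et al.* [10] recently obtained the counting statistics of one finite reservoir emptying into an infinite vacuum, using a heuristic wave-packet argument. In that geometry a transmitted atom never returns, so different paths do not interfere.

Here we treat both effects for two finite reservoirs, starting from the lattice Hamiltonian, and go beyond these works in three respects. First, we prove the counting formula (12) for any central region, temperature, ratio of reservoir sizes and number of round trips. It contains the Levitov formula and the transfer statistics proposed in Ref. [10] as special cases. Second, we derive the equilibration process for relaxation times up to and beyond the round-trip time, Eqs. (19) and (22). The equations of Ref. [4] follow as a limit. Third, we obtain in Eq. (28) the imbalance that persists between isolated reservoirs.

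Sections II–VI develop the general theory. Sections VII and VIII apply it to frequent relaxation and to the regime dominated by interference.

## II. Finite-Reservoir Model

We consider the noninteracting spin-polarized fermions of Ref. [4] and set $\hbar=1$. An open chain consists of a reservoir $L$ with $M_L$ sites, a central region $C$ with sites $1,\dots,m$, and a reservoir $R$ with $M_R$ sites. The single-particle Hamiltonian is

$$h=-\sum_j J_{j,j+1}\big(|j\rangle\langle j+1|+\mathrm{H.c.}\big)+\sum_{j=1}^m\varepsilon_j|j\rangle\langle j| .\tag{1}$$

The hopping is $J_0>0$ inside the reservoirs. All other hoppings, including the couplings $J_L$ and $J_R$ of $C$ to the reservoirs, are arbitrary nonzero real numbers. Let $P$ project onto $R$, let $\bar P=1-P$, and let $h_0$ be $h$ with $J_R=0$. Atoms in $C$ are counted with $L$.

The reservoir band is $\varepsilon=-2J_0\cos k$ with $0<k<\pi$, and the velocity is $v=2J_0\sin k$. All energy integrals run over this band. For infinite leads, the scattering state incident from $\alpha\in\{L,R\}$ equals $\delta_{\alpha'\alpha}e^{-iky}+S_{\alpha'\alpha}e^{iky}$ in reservoir $\alpha'$, at distance $y\geq1$ from $C$. The matrix $S$ is unitary and symmetric. With $\mathcal T=|S_{RL}|^2$ and $r=\sqrt{1-\mathcal T}$ we can write

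$$S_{\alpha\alpha}=re^{i\varphi_\alpha},\qquad \det S=e^{i(\varphi_L+\varphi_R)} .\tag{2}$$

The system evolves coherently for a time $\Delta$. To describe relaxation, we let an environment act at the times $\Delta,2\Delta,\dots$. It measures the particle numbers $N_L$ and $N_R$ and prepares the product of the canonical states of $h_0$ with these numbers, at inverse temperature $\beta=1/k_BT$. This is a number-conserving version of periodically refreshed baths [11]. A single period describes isolated reservoirs.

All asymptotic statements refer to the limit

$$\Delta\to\infty,\qquad M_\alpha/\Delta\to\ell_\alpha\in(0,\infty],\tag{3}$$

with $C$ and $T$ fixed. If both $\ell_\alpha$ are finite, we distinguish two cases. The sizes are *generic* if $|pM_L-qM_R|\to\infty$ for all positive integers $p,q$. They are *commensurate* if one such combination stays constant. Every sequence of sizes has a subsequence of one of these kinds.

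## III. Transmission Spectrum

Let $P_\Delta=e^{ih\Delta}Pe^{-ih\Delta}$. The eigenvalues of $A=\bar PP_\Delta\bar P$ are the probabilities of transfer from left to right in one period. We first describe their limiting distribution and then derive it.

Put $M'_\alpha=M_\alpha+1$ and $z_\alpha=-e^{2ikM'_\alpha}$. A round trip in reservoir $\alpha$ takes the time $a_\alpha=2\ell_\alpha/v$ in units of $\Delta$, and its phase is $e^{i\vartheta_\alpha}=z_\alpha e^{i\varphi_\alpha}$. Introduce orthonormal kets $|s\rangle$ labeled by the time $0<s<1$ of a passage through $C$. Define the delay $E_\alpha|s\rangle=|s+a_\alpha\rangle$, which is zero if $s+a_\alpha\ge1$, and set $W_\alpha=e^{i\vartheta_\alpha}E_\alpha$. These operators commute and are nilpotent. Let

$$D=1-r(W_L+W_R)+W_LW_R,\qquad B=\sqrt{\mathcal T}\;\Pi_{s>1-a_R}\,D^{-1}\,\Pi_{s<a_L},\tag{4}$$

where $\Pi$ projects onto the indicated times. We show below that $B$ is a block of a unitary evolution, so $\|B\|\le1$. Hence there is a probability measure $\nu_\varepsilon$ on $[0,1]$ with moments

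$$\tau_j(\varepsilon)=\int\tau^j\,d\nu_\varepsilon(\tau)=\int_0^1ds\,\langle s|(B^\dagger B)^j|s\rangle .\tag{5}$$

The phases enter only as $p\vartheta_L+q\vartheta_R$ with integers satisfying $pa_L+qa_R=0$. For commensurate sizes these combinations do not change in the limit (3), and we keep them. For generic sizes, Eq. (5) is understood to be averaged uniformly over $\vartheta_L$ and $\vartheta_R$. If either $\ell_\alpha$ is infinite, no phase remains.

We claim that, for every continuous function $g$ and every $j\ge1$,

$$\lim\frac1\Delta\operatorname{Tr}\big[g(h)A^j\big]=\int\frac{d\varepsilon}{2\pi}\,g(\varepsilon)\,\tau_j(\varepsilon).\tag{6}$$

The proof uses wave packets, as in Refs. [8,10], with control of the errors and the relative phases.

*Propagation.* Choose a smooth, real, even function $u$ supported in $[-1,1]$ with $\int u^2=1$, and put $w=\Delta^{2/3}$. At fixed $k$, let $|\alpha,X\rangle$ be the state in reservoir $\alpha$ with wave function

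$$\phi_X(y)-\phi_X(2M'_\alpha-y),\qquad \phi_X(y)=w^{-1/2}u\Big(\frac{y-X}{w}\Big)e^{-iky}.\tag{7}$$

Here $X$ is the distance the packet must travel to reach $C$. The image term enforces the boundary condition at $y=M'_\alpha$ exactly.

Start from $|\alpha_0,X\rangle$ with $w<X<2M'_{\alpha_0}-w$. To each path $\omega=(\alpha_0,\dots,\alpha_n)$ with $n\ge0$, assign

$$c_\omega=\prod_{i=1}^n z_{\alpha_i}S_{\alpha_i\alpha_{i-1}},\qquad X_\omega=X+2\sum_{i=1}^nM'_{\alpha_i}.$$

Let $|C,\alpha\rangle$ be the restriction to $C$ of the scattering state incident from $\alpha$, and define

$$\Psi(t)=e^{-i\varepsilon t}\sum_\omega c_\omega\Big[|\alpha_n,X_\omega-vt\rangle+w^{-1/2}u\Big(\frac{X_\omega-vt}{w}\Big)|C,\alpha_n\rangle\Big].\tag{8}$$

Then $\Psi(0)=|\alpha_0,X\rangle$. Because $\ell_\alpha>0$, only a bounded number of terms contribute for $t\le\Delta$.

Consider the residual $(i\partial_t-h)\Psi$. In the reservoirs, the zeroth and first orders of the Taylor expansion of $u$ cancel, leaving a vector of norm $O(w^{-2})$. Near $C$, group the incoming wave and the central term of each path with the outgoing waves of its two extensions. By the choice of $z_\alpha$, this group equals an exact scattering state times $e^{-i\varepsilon t}c_\omega w^{-1/2}u((X_\omega-vt)/w)$, up to $O(w^{-3/2})$. The residual there is therefore $O(w^{-3/2})$, on finitely many sites and during a time $O(w)$. Integration over time gives

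$$\big\|e^{-ih\Delta}\Psi(0)-\Psi(\Delta)\big\|=O(\Delta w^{-2}+w^{-1/2})=O(\Delta^{-1/3}).\tag{9}$$

Complex conjugation reverses time and maps $|\alpha,X\rangle$ to $z_\alpha|\alpha,2M'_\alpha-X\rangle$. Thus Eq. (9) also holds for $e^{ih\Delta}$, with reversed paths and conjugated amplitudes.

*Sum over paths.* A packet $|L,v\Delta s\rangle$ with $s<\min(a_L,1)$ passes through $C$ at scaled times that tend to $s+pa_L+qa_R$. We exclude the null set of $s$ for which such a time, with $p,q\in\mathbb Z$, equals $0$ or $1$. By Eq. (8), the amplitudes entering and leaving $C$ satisfy

$$\psi^{\rm in}_L=|s\rangle+z_LE_L\psi_L^{\rm out},\qquad\psi_R^{\rm in}=z_RE_R\psi_R^{\rm out},\qquad\psi^{\rm out}=S\psi^{\rm in}.$$

Elimination with Eq. (2) gives $D\psi_R^{\rm out}=S_{RL}|s\rangle$. An atom is in $R$ at the end of the period exactly when it was emitted into $R$ after the time $1-a_R$. Up to a phase, $B$ is therefore the left-to-right block of this sequence of unitary scatterings.

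Expand $(B^\dagger B)^j|s\rangle=\sum_{p,q}C_{pq}\,z_L^pz_R^q\,|s+pa_L+qa_R\rangle$ in powers of $z_L$ and $z_R$. The finitely many coefficients $C_{pq}(k,s)$ are bounded and independent of $\Delta$. Applying Eq. (9) a total of $2j$ times gives, for $X=v\Delta s$,

$$A^j|L,X\rangle=\sum_{p,q}C_{pq}\,z_L^pz_R^q\,|L,X+X_{pq}\rangle+o(1),\qquad X_{pq}=2pM'_L+2qM'_R .\tag{10}$$

*Trace.* Packets moving in both directions resolve the identity on $L$ with the measure $dk\,dX/2\pi=\Delta\,d\varepsilon\,ds/2\pi$. Packets within a distance $w$ of either end, together with the sites of $C$, contribute $O(w)$ to the trace.

For a normalized state at distance $d$ from $R$, the nearest-neighbor form of $h$ gives $\|Pe^{-ih\Delta}\psi\|\le\sum_{n\ge d}(\|h\|\Delta)^n/n!$. We may therefore restrict the trace to distances $O(\Delta)$ from $C$ and use dominated convergence. Packets that do not reach $C$ during the period contribute $o(\Delta)$ by Eq. (9).

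On the remaining packets $g(h)$ acts as $g(\varepsilon)+o(1)$, since $\|(h-\varepsilon)|L,X\rangle\|=O(1/w)$. Moreover,

$$\langle L,X|L,X+X_{pq}\rangle=(u*u)(X_{pq}/w)+o(1),$$

because overlaps of counterpropagating packets vanish on summation by parts. This leading term is bounded and independent of $k$ and $s$.

Now $z_L^pz_R^q=\pm e^{ikX_{pq}}$. If $|X_{pq}|\to\infty$, the corresponding term vanishes on integration over $k$, by the Riemann–Lebesgue lemma. If $X_{pq}$ is constant, the overlap tends to one. The surviving terms are exactly those retained in Eq. (5), which proves Eq. (6).

## IV. Counting Statistics

Let the two sides start in grand-canonical states with Fermi functions $f_\alpha$, and write $\bar f_\alpha=1-f_\alpha$. Let $Q$ be the change in $N_R$ between measurements at times $0$ and $\Delta$. Its generating function is the determinant [2,3]

$$\chi(\lambda)=\langle e^{\lambda Q}\rangle=\det\big(1-\hat f+\hat fe^{-\lambda P}e^{\lambda P_\Delta}\big),\qquad \hat f=f_L(h_0)\bar P+f_R(h_0)P .\tag{11}$$

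Our central result is that $\Delta^{-1}\ln\chi(\lambda)$ converges, for every real $\lambda$, to

$$\boxed{F(\lambda)=\int\frac{d\varepsilon}{2\pi}\int d\nu_\varepsilon(\tau)\,\ln\Big\{1+\tau\big[(e^\lambda-1)f_L\bar f_R+(e^{-\lambda}-1)f_R\bar f_L\big]\Big\}.}\tag{12}$$

All derivatives in $\lambda$, and hence all scaled cumulants, converge as well. For $T>0$ the convergence is uniform in the chemical potentials $\mu_\alpha\in[-\infty,\infty]$. The result also holds at $T=0$ for $\mu_\alpha$ inside the band.

*Small $\lambda$.* Put $Y=P_\Delta-P$. Then $\|Y\|\le1$, and the trace norm obeys $\|Y\|_1\le\Delta\|[h,P]\|_1=2|J_R|\Delta$. Since $e^{\lambda P_\Delta}=e^{\lambda P}+(e^\lambda-1)Y$, we have

$$\ln\chi=\ln\det(1+GY)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\operatorname{Tr}(GY)^j .\tag{13}$$

Here $G=g_L(h_0)\bar P+g_R(h_0)P$, with $g_L=(e^\lambda-1)f_L$ and $g_R=(1-e^{-\lambda})f_R$. The $j$th trace is bounded by $2|J_R|\Delta\|G\|^j$. For small $\lambda$ we may thus take the limit term by term.

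Suppose first that the $g_\alpha$ are polynomials. Then $g_\alpha(h_0)-g_\alpha(h)$, $[g_\alpha(h),P]$ and $[g_\alpha(h),P_\Delta]$ have bounded rank and norm. Up to $O(1)$ in the trace, the factors $g_\alpha(h)$ can be handled as commuting numbers.

By cyclicity, every product of the projectors $\bar P$ and $P_\Delta$ reduces to $1$, $\bar P$, $P_\Delta$ or a power of $A$. Also $\operatorname{Tr}[g(h)P_\Delta]=\operatorname{Tr}[g(h)P]$. Consequently,

$$\operatorname{Tr}(GY)^j=\operatorname{Tr}\Big[b\bar P+b'P+\sum_{l\ge1}b_lA^l\Big]+O(1),\tag{14}$$

where $b$, $b'$ and $b_l$ are polynomials in $g_L(h)$ and $g_R(h)$. They are the same for every pair of projectors with equal traces, so we can identify them in dimensions one and two, as in the theory of two subspaces [12].

The scalar choices $P=P_\Delta=0$ and $P=P_\Delta=1$ give $b=b'=0$. For two rank-one projectors with $A=\tau\bar P$,

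$$Y=\begin{pmatrix}\tau&\sqrt{\tau(1-\tau)}\\ \sqrt{\tau(1-\tau)}&-\tau\end{pmatrix},\qquad\det(1+GY)=1+\tau(g_L-g_R-g_Lg_R).\tag{15}$$

By Eqs. (6) and (14), $\Delta^{-1}\operatorname{Tr}(GY)^j$ tends to the corresponding $2\times2$ trace integrated with $d\nu_\varepsilon\,d\varepsilon/2\pi$.

Replacing $G$ by another bounded $G'$ changes the $j$th trace by $O(\|(G-G')Y\|_1)$. Uniform polynomial approximation therefore extends the limit to continuous $g_\alpha$. For the steps at $T=0$, bound the approximation error by a polynomial $e$ that stays bounded and is small except near $\mu_L$ and $\mu_R$. Then

$$\|(G-G')Y\|_1\le\|e(h_0)Y\|_1\le\Delta\|e(h)[h,P]\|_1+O(1).$$

For large reservoirs, the last norm is controlled by the spectral measures of the infinite chain at the sites $m$ and $m+1$. These have no atoms inside the band, so the norm can be made arbitrarily small.

The determinant in Eq. (15) is the argument of the logarithm in Eq. (12). Summing Eq. (13) therefore proves the claim for small $\lambda$.

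*All $\lambda$.* For a positive definite matrix $\varrho$ commuting with $P$, consider

$$\mathcal P=\det\big[1+\varrho\,(x_L\bar P+x_RP)\,\big(y_L(1-P_\Delta)+y_RP_\Delta\big)\big].\tag{16}$$

If all four variables have positive real part, this has the form $\det(1+A_1A_2)$, where $A_1$ and $A_2$ have positive definite Hermitian parts. The same is then true of $A_1^{-1}+A_2$, so $\mathcal P\ne0$.

Choose $\varrho=\hat f/(1-\hat f)$ and $x_L=y_R=1/x_R=1/y_L=e^{\lambda/2}$. Then $\mathcal P$ is proportional to $\chi$, which therefore has no zeros for $|\operatorname{Im}\lambda|<\pi$. Occupations $0$ and $1$ follow by Hurwitz's theorem. Thus $Q$ is an integer plus a sum of independent Bernoulli variables, as found by Abanov and Ivanov [13].

For any such sum, with probabilities $p_i$,

$$\ln\chi(\lambda)+\ln\chi(-\lambda)=\sum_i\ln[1+2p_i(1-p_i)(\cosh\lambda-1)].$$

A bound $\ln\chi=O(\Delta)$ for small real $\lambda$ thus implies $\operatorname{Var}Q=O(\Delta)$. It also implies $\langle Q\rangle=O(\Delta)$, by Jensen's inequality. On compact subsets of the strip,

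$$|\ln(1-p+pe^\lambda)-p\lambda|\le\mathrm{const}\times p(1-p).$$

Hence $\Delta^{-1}\ln\chi$ is locally bounded there. Vitali's theorem extends the convergence to the whole strip and to all derivatives. The limit equals $F$ on the real axis by analyticity.

For $T>0$, the Fermi functions with $\mu\in[-\infty,\infty]$ form a compact family in the uniform norm on bounded energy intervals. The proof applies along any convergent sequence in this family, which gives the stated uniformity.

## V. Fixed Particle Numbers

After each relaxation step the reservoirs are canonical. When $\ell_\alpha$ is finite, this changes the fluctuations at leading order. In Secs. V–VII we assume $T>0$, both $M_\alpha$ of the same order $M$, and $\Delta/\ln M\to\infty$.

Let $\chi_N(\lambda)$ be the generating function for given $N_L$ and $N_R$, with filling levels $N_\alpha/M_\alpha\to\xi_\alpha\in[0,1]$. Let $\mu(\xi)$ be the inverse of $\xi(\mu)=\int_0^\pi f\,dk/\pi$. We show that $\Delta^{-1}\ln\chi_N$ tends to

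$$K(\xi,\lambda)=\inf_{\mu_L,\mu_R}\Big\{F(\lambda)+\sum_\alpha\ell_\alpha\beta\int_{\mu(\xi_\alpha)}^{\mu_\alpha}[\xi(\mu)-\xi_\alpha]\,d\mu\Big\}.\tag{17}$$

For $\ell_\alpha=\infty$, this means $K=F$ evaluated at $\mu_\alpha=\mu(\xi_\alpha)$.

We use two standard facts about polynomials without zeros in a product of open half-planes [14]. The property survives differentiation, by the Gauss–Lucas theorem. It also survives moving a variable to the boundary, by Hurwitz's theorem. The only exception is that the result may vanish identically.

Take $\varrho=e^{-\beta h_0}$ in Eq. (16). The coefficient of $x_L^{N_L}x_R^{N_R}$ is proportional to the canonical average of $y_L^{N_L(\Delta)}y_R^{N_R(\Delta)}$. By the two facts, it has no zeros for $\operatorname{Re}y_\alpha>0$. So $Q$ is a shifted Bernoulli sum in the canonical ensemble too.

Next fix a real $\lambda$. With canonical and grand-canonical partition functions $Z_\alpha$ and $\Xi_\alpha$, and fugacities $x_\alpha=e^{\beta\mu_\alpha}$,

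$$\Xi_L\Xi_R\,\chi(\lambda)=\sum_{N_L,N_R}Z_L(N_L)Z_R(N_R)\,\chi_N(\lambda)\,x_L^{N_L}x_R^{N_R}.$$

This is again of the form (16), now with $A_2>0$. It has no zeros when both $\operatorname{Im}x_\alpha>0$, because $A_1^{-1}+A_2$ then has a negative definite imaginary part. It is therefore real-rooted in $x_L$ for $x_R>0$, and its coefficients are real-rooted in $x_R$.

A real-rooted polynomial $p(x)=\sum_{n=0}^dc_nx^n$ with positive coefficients has log-concave $c_n$, by Newton's inequalities. Each term is then the largest one for some $x>0$, so

$$c_n\le\inf_{x>0}p(x)x^{-n}\le(d+1)c_n .$$

We apply this bound to one variable after the other, following an idea of Gurvits [15]. Dividing by the result at $\lambda=0$ gives

$$\ln\chi_N=\inf_{\mu_L,\mu_R}\big[\ln\chi+\Phi_L+\Phi_R\big]+O(\ln M),\qquad\Phi_\alpha=\beta\int_{\mu_\alpha^0}^{\mu_\alpha}\big[\langle N_\alpha\rangle_\mu-N_\alpha\big]d\mu\ \ge0 .\tag{18}$$

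Here $\mu_\alpha^0$ is the chemical potential at which the grand-canonical mean equals $N_\alpha$.

For finite $\ell_\alpha$, insert fixed $\mu_\alpha$ and use $\langle N_\alpha\rangle_\mu/M_\alpha\to\xi(\mu)$. This gives Eq. (17) as an upper bound. For the lower bound, take a subsequence of near-minimizers converging in $[-\infty,\infty]^2$. Apply Fatou's lemma to $\Phi_\alpha$ and the uniform limit (12) to $\ln\chi$.

For $\ell_\alpha=\infty$, the upper bound follows from $\mu_\alpha=\mu_\alpha^0$. Near-minimizers have $\Phi_\alpha=O(\Delta)=o(M)$. They must therefore tend to $\mu(\xi_\alpha)$, which gives the lower bound.

The Vitali argument of Sec. IV extends Eq. (17) to derivatives in $\lambda$. Since the sequence of particle numbers was arbitrary, these limits are uniform and continuous in $\xi$, including full and empty reservoirs.

## VI. Noise and Feedback

The numbers $N_j=N_R(j\Delta)$ form a Markov chain at fixed total particle number. We follow it from a given $N_0$ for times $j\Delta=O(M)$.

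The distribution of each step is a Bernoulli sum. By the coefficient bound above, the probability of any value $Q$ in its support equals $\inf_\lambda\chi_N(\lambda)e^{-\lambda Q}$ within a factor $M_R+1$. Multiplying over $O(M/\Delta)$ steps gives the probability of an entire history,

$$\ln\operatorname{Prob}(N_1,\dots,N_n)=-\sum_{j=0}^{n-1}\max_\lambda\big[\lambda(N_{j+1}-N_j)-\Delta K(\xi_j,\lambda)\big]+o(M),\tag{19}$$

where $\xi_j$ denotes the two filling levels at step $j$. For fixed $\Lambda,c>0$, this holds uniformly over histories with

$$\partial_\lambda K(\xi_j,-\Lambda)+c\le(N_{j+1}-N_j)/\Delta\le\partial_\lambda K(\xi_j,\Lambda)-c .$$

Indeed, the optimal $\lambda$ then lies in $[-\Lambda,\Lambda]$, and each step has an error $o(\Delta)+O(\ln M)$. For $\ell_\alpha=\infty$, Eq. (19) is the action of the stochastic path integral [5], derived here from the lattice dynamics.

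To describe typical fluctuations, evaluate $f_\alpha$ at $\mu(\xi_\alpha)$ and define

$$\kappa_\alpha=\int_0^\pi\frac{dk}{\pi}f_\alpha\bar f_\alpha,\qquad I_\alpha=\int\frac{d\varepsilon}{2\pi}\,\tau_1f_\alpha\bar f_\alpha .$$

The current and the damping rate are

$$I=\int\frac{d\varepsilon}{2\pi}\,\tau_1(f_L-f_R),\qquad\gamma=\sum_\alpha\frac{I_\alpha}{M_\alpha\kappa_\alpha}.\tag{20}$$

At $\lambda=0$ and $0<\xi_\alpha<1$, Eq. (17) has a unique nondegenerate minimum. A shift $\delta_\alpha$ of $\beta\mu_\alpha$ adds $\ell_\alpha\kappa_\alpha\delta_\alpha^2/2\pm\lambda I_\alpha\delta_\alpha$ at second order. Minimizing gives $\partial_\lambda K|_0=I$ and the noise $\mathcal S=\partial_\lambda^2K|_0$:

$$\mathcal S=I_L+I_R+\int\frac{d\varepsilon}{2\pi}(\tau_1-\tau_2)(f_L-f_R)^2-\sum_\alpha\frac{I_\alpha^2}{\ell_\alpha\kappa_\alpha}.\tag{21}$$

For full or empty reservoirs these quantities are defined by continuity.

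We now show that the mean and the variance of $N_j$ are given, up to $o(M)$, by

$$\boxed{\bar N_{j+1}=\bar N_j+\Delta I(\bar N_j),\qquad V_{j+1}=[1-\Delta\gamma(\bar N_j)]^2\,V_j+\Delta\mathcal S(\bar N_j),}\tag{22}$$

with $\bar N_0=N_0$ and $V_0=0$. In addition, $(N_j-\langle N_j\rangle)/\sqrt M$ is asymptotically Gaussian.

*Mean transfer in one step.* Regard the grand-canonical level occupations $f_i$ of one side as functions of its mean particle number. Their first two derivatives are

$$f_i'=\frac{f_i\bar f_i}{\sum_lf_l\bar f_l},\qquad f_i''=-\frac{2f_i'\,\big(f_i-\sum_lf_l'f_l\big)}{\sum_lf_l\bar f_l}.$$

Since $|\partial_\varepsilon\ln(f\bar f)|\le\beta$, all $f_i\bar f_i$ are comparable, and $|f_i-f_l|=O(f_i\bar f_i)$. Hence $f_i'=O(1/M)$ and $f_i''=O(1/M^2)$, uniformly in the filling.

The canonical occupation $n_i$ for $N$ atoms satisfies

$$\frac{n_i}{1-n_i}=e^{-\beta\epsilon_i}\,\frac{Z^{(i)}(N-1)}{Z^{(i)}(N)},$$

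where $\epsilon_i$ is the level energy and $Z^{(i)}$ omits level $i$. Thus $n_i$ is a Fermi function at the fugacity for which $N-1$ and $N$ are both most probable numbers in the other levels. Darroch's theorem [16] states that the mean of a Bernoulli sum differs from each mode by at most one. The total mean at this fugacity is therefore within one of $N$, and $n_i=f_i+O(1/M)$. For a full or empty side, $n_i=f_i$ exactly.

Since $\|Y\|_1=O(\Delta)$, the conditional mean transfer is $\mathcal Q(N_j)+O(\Delta/M)$, where

$$\mathcal Q(N)=\operatorname{Tr}(\hat fY),\qquad\mathcal Q'=O(\Delta/M),\qquad\mathcal Q''=O(\Delta/M^2).$$

The limit of $\operatorname{Tr}(GY)$ found in Sec. IV, applied to $\hat f$ and to $M\partial_N\hat f$, gives $\mathcal Q=\Delta I+o(\Delta)$ and $\mathcal Q'=-\Delta\gamma+o(\Delta/M)$ uniformly.

*Iteration.* Let $\tilde N_{j+1}=\tilde N_j+\mathcal Q(\tilde N_j)$ with $\tilde N_0=N_0$. Gronwall's inequality gives $\tilde N_j=\bar N_j+o(M)$. The deviation $\delta N_j=N_j-\tilde N_j$ obeys

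$$\delta N_{j+1}=[1+\mathcal Q'(\tilde N_j)]\,\delta N_j+\zeta_{j+1}+O(\Delta/M)\,(1+\delta N_j^2/M).\tag{23}$$

Given the past, $\zeta_{j+1}$ is a centered Bernoulli sum with variance $\Delta\mathcal S(N_j)+o(\Delta)$ and fourth moment $O(\Delta^2)$.

The Lipschitz bound on $\mathcal Q$ gives $\max_j|\delta N_j|\le\mathrm{const}\times(1+\max_j|\sum_{i\le j}\zeta_i|)$. Burkholder's inequality then yields $\langle\delta N_j^4\rangle=O(M^2)$. The remainders in Eq. (23) therefore add up to $O(1)$ in root mean square, and we may replace $\mathcal S(N_j)$ by $\mathcal S(\bar N_j)$. The $\zeta_j$ are uncorrelated, so Eq. (22) follows.

Finally, the logarithm of the conditional characteristic function of $\zeta_j/\sqrt M$ is quadratic up to $O(\Delta/M^{3/2})$. These errors sum to $o(1)$, and successive conditioning gives the Gaussian limit.

As a check, consider equal fillings and put $M_r=M_LM_R/(M_L+M_R)$. To leading order, $\gamma=I_L/(M_r\kappa)$ and $\mathcal S=I_L(2-\Delta\gamma)$. Equation (22) then has the fixed point $V=M_r\kappa$, which is the equilibrium variance, for every $\Delta$. The last term of Eq. (21) is needed for this agreement.

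## VII. Frequent Relaxation

For $\ln M\ll J_0\Delta\ll M$, both delays $E_\alpha$ vanish and $\nu_\varepsilon$ is concentrated at $\mathcal T(\varepsilon)$. Equation (12) becomes the Levitov formula, and Eq. (20) gives the current and damping rate of Ref. [4]. The recursion (22) turns into $\partial_t\bar N=I$ and $\partial_tV=-2\gamma V+\mathcal S$. Since $\gamma=-dI/d\bar N$, the solution for unequal initial fillings is

$$V(t)=I(\bar N(t))^2\int_{N_0}^{\bar N(t)}\frac{\mathcal S(N)}{I(N)^3}\,dN .\tag{24}$$

This is the form expected from a Langevin equation. Section VI establishes it for every transmission and every $T>0$.

For example, take $M_L=M_R=M$, with $L$ full and $R$ empty, and a constant transmission $\mathcal T_0$. As $T\to0$ we have $I=(2J_0\mathcal T_0/\pi)\cos(\pi\bar N/M)$. Hence $\sin(\pi\bar N/M)=\tanh x$, with $x=2J_0\mathcal T_0t/M$.

For $\mathcal T_0=1$ the leading noise is $\mathcal S=k_BT/\pi$, and Eq. (24) reproduces the result of Ref. [4],

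$$V=\frac{Mk_BT}{4\pi J_0}\,(\tanh x+x\operatorname{sech}^2x).$$

For $\mathcal T_0<1$, shot noise dominates. Then $\mathcal S=(1-\mathcal T_0)I$ and $V=(1-\mathcal T_0)(M/\pi)\tanh x\,\operatorname{sech}x$.

## VIII. Effect of Interference

We now evaluate the spectrum when atoms return within one period. Write $1/a_L=n+\theta$, with integer $n$ and $0\le\theta<1$. In the first two geometries below, $B^\dagger B$ is diagonal and each atom of $L$ meets $C$ up to $n$ or $n+1$ times. Apart from weight at $\tau=0$,

$$\nu_\varepsilon=a_L\big[(1-\theta)\,\delta_{\mathcal T_n}+\theta\,\delta_{\mathcal T_{n+1}}\big],\tag{25}$$

where $\mathcal T_n$ is the transfer probability after $n$ encounters.

*One infinite reservoir.* For $\ell_R=\infty$ we have $D=1-rW_L$, so $\mathcal T_n=\mathcal T\sum_{i=0}^{n-1}r^{2i}=1-(1-\mathcal T)^n$. With $f_R=0$, Eq. (12) proves the formula proposed in Ref. [10] for the escaped atoms. It also covers an occupied right reservoir.

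*Nearly equal reservoirs.* For $\ell_L=\ell_R$, put $\delta=(\vartheta_L-\vartheta_R)/2$ and $W=e^{i(\vartheta_L+\vartheta_R)/2}E_L$. Then $D=1-2rW\cos\delta+W^2$, whose inverse generates the Chebyshev polynomials of the second kind. This gives

$$\mathcal T_n=\mathcal T\,\frac{\sin^2n\phi}{\sin^2\phi},\qquad\cos\phi=r\cos\delta .\tag{26}$$

If $M_L-M_R$ is fixed, then $\delta=k(M_L-M_R)+(\varphi_L-\varphi_R)/2$. If $|M_L-M_R|$ diverges, Eq. (25) is averaged over $\delta$.

A mirror-symmetric system has $\delta=0$ and $\mathcal T_n=\sin^2(n\arcsin\sqrt{\mathcal T})$. At energies with $\theta=0$ and $n^2\mathcal T\ll1$, we find $\tau_1\approx n\mathcal T$. Their contributions to the current and the damping in Eq. (22) exceed the Landauer values by a factor $n$.

The conformal defect has $m=2$, $J_L=J_R=J_0$, $J_{1,2}=J_0\sqrt{\mathcal T}$ and $\varepsilon_1=-\varepsilon_2=J_0r$. It satisfies $S_{LL}=-S_{RR}$, so $\cos\delta=0$ for $M_L=M_R$. Then $\mathcal T_n$ alternates between $\mathcal T$ and $0$, in agreement with the exact solution of Ref. [7].

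*Generic sizes.* For isolated reservoirs, Eq. (12) gives the leading mean transfer $\langle Q\rangle=\int(d\varepsilon/2\pi)(f_L-f_R)\Theta(\Delta)$, where $\Theta=\Delta\tau_1$. Let $t_\alpha=2M_\alpha/v$, and let $c_{pq}$ be the Taylor coefficients of $[1-r(x+y)+xy]^{-1}$. After the phase average, only paths with the same numbers of round trips interfere, as in quantum graphs with incommensurate bonds [17]. Equation (5) becomes

$$\Theta(\Delta)=\mathcal T\sum_{p,q\ge0}c_{pq}^2\,\big(1_{(0,t_L)}*1_{(0,t_R)}\big)(\Delta-pt_L-qt_R).$$

Put $e_\alpha=e^{-\sigma t_\alpha}$ with $\sigma>0$. By Parseval's identity, $\sum c_{pq}^2e_L^pe_R^q$ is the average of $|1-rx-y(r-x)|^{-2}$ over the circles $|x|^2=e_L$ and $|y|^2=e_R$. The average over $y$ is $(|1-rx|^2-e_R|r-x|^2)^{-1}$. The average over $x$ then gives

$$\big[(1+r^2e_L-r^2e_R-e_Le_R)^2-4r^2e_L(1-e_R)^2\big]^{-1/2}.$$

Using $r^2=1-\mathcal T$, we obtain the Laplace transform of the whole time dependence,

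$$\int_0^\infty e^{-\sigma\Delta}\Theta\,d\Delta=\frac{\mathcal T\,b}{\sigma^2\sqrt{b^2+2\mathcal Tb\,(e_L+e_R)+\mathcal T^2(e_L-e_R)^2}},\qquad b=(1-e_L)(1-e_R).\tag{27}$$

As $\sigma\to0$, this expression multiplied by $\sigma$ tends to $t_Lt_R[(t_L-t_R)^2+4t_Lt_R/\mathcal T]^{-1/2}$. Since $\Theta\ge0$, Karamata's Tauberian theorem identifies this limit with the long-time average of $\Theta$. The bound $\Theta\le t_L$ allows us to integrate over energy. The time average, taken after the limit (3), is

$$\boxed{\overline{\langle Q\rangle}=M_r\int_0^\pi\frac{dk}{\pi}\,(f_L-f_R)\,\eta,\qquad\eta=\Big[1+\frac{4M_LM_R}{(M_L+M_R)^2}\,\frac{1-\mathcal T}{\mathcal T}\Big]^{-1/2}.}\tag{28}$$

Equal final occupations would require $\eta=1$, which is also what adding path probabilities would predict. For generic sizes, any reflection instead leaves a finite fraction of the initial imbalance in place. If in addition $M_L/M_R\to1$, then $\eta=\sqrt{\mathcal T}$.

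For fixed $M_L-M_R$, averaging Eq. (26) over $n$ gives the same integral with

$$\eta=\frac{\mathcal T}{1-(1-\mathcal T)\cos^2\delta}.\tag{29}$$

Its average over $\delta$ is again $\sqrt{\mathcal T}$, which checks Eq. (28).

As an illustration, take the conformal defect with $L$ full and $R$ empty. For $M_L=M_R=M$, the time-averaged transfer is $\mathcal TM/2$. Adding one site to either reservoir gives $\cos^2\delta=\sin^2k$, and the transfer becomes $\sqrt{\mathcal T}M/2$. At $\mathcal T=0.01$, a single site thus increases the number of transferred atoms tenfold.

## IX. Conclusions

We have derived the counting statistics of fermions exchanged between two finite reservoirs, including all coherent returns to an arbitrary central region. The returns enter through the spectrum of the operator $B^\dagger B$ defined by Eq. (4). With number-conserving relaxation, this spectrum determines the current, the damping, the variance and the probabilities of atypical histories. The Landauer description holds when relaxation is frequent on the round-trip time scale. For slower relaxation the corrections are of leading order, and without relaxation the reservoirs generically retain an extensive imbalance.

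The results concern noninteracting fermions at leading order in the limit (3). Relaxation was modeled by periodic resets at nonzero temperature with $J_0\Delta\gg\ln M$. Continuous relaxation, including the regime faster than the hopping time assumed in Ref. [4], requires a separate analysis. It would also be useful to determine how weak interactions or a smooth trap modify the persistent imbalance of Eq. (28).
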